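\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\sO{{\mathscr{O}}}
\newcommand\uO{{\underline{\mathscr{O}}}}
\newcommand\eps{\varepsilon}
\newcommand\less{\setminus}
\newcommand\dist{\operatorname{dist}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Maximum principles for boundary-degenerate operators]{A short proof of the maximum principles for boundary-degenerate linear elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Feehan's strong and weak maximum principles for second-order linear elliptic operators whose leading coefficients vanish on part of the boundary. A single quadratic test function handles the degenerate boundary. The proof uses no Hopf boundary point lemma, no change of coordinates, and no previously known maximum principle. It applies when the degenerate boundary is $C^1$ rather than $C^{1,\alpha}$. We also show that an interior upper bound on the leading coefficients, which is implicit in the original proof of the strong maximum principle, cannot be omitted.
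\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When an elliptic operator degenerates at the boundary of a domain, the theory of Fichera, Ole{\u\i}nik, and Radkevi{\v c} \cite{OR} uses the sign of the Fichera function to decide where Dirichlet data must be given. Building on work of Daskalopoulos and Hamilton \cite{DH}, Feehan \cite{F13} showed that a mild regularity condition can take the place of those data. If the drift points into the domain and the subsolution lies in the class $C^2_s$ recalled below, then the weak and strong maximum principles treat degenerate boundary points as interior points.

The main difficulty is in the strong maximum principle, where one must exclude a maximum that is attained only on the degenerate boundary. In \cite{F13} this is done by proving a degenerate Hopf lemma and applying it at the maximum point. We argue directly instead. We add a small concave quadratic function to the subsolution and examine the point where the sum is largest. As the perturbation tends to zero, that point approaches the degenerate boundary, and the second-order term disappears. The remaining first-order inequality contradicts the sign of the drift.

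\subsection{Boundary-degenerate operators and second-order boundary regularity}

We use the setting of \cite{F13}. Let $\sO\subset\RR^d$ be a non-empty open subset, where $d\geq1$, and let
\begin{equation}
\label{eq:A}
Au:=-\tr(aD^2u)-\langle b,Du\rangle+cu,
\end{equation}
where $a(x)$ is symmetric and non-negative definite for every $x\in\sO$. The \emph{degenerate boundary}, $\partial_0\sO$, is the interior, relative to $\partial\sO$, of the set of $x\in\partial\sO$ such that $a(x')\to0$ as $\sO\ni x'\to x$. The set
$$
\uO:=\sO\cup\partial_0\sO
$$
is therefore relatively open in $\bar\sO$. The class $C^2_s(\uO)$ consists of those $u\in C^2(\sO)\cap C^1(\uO)$ for which $\tr(aD^2u)$, extended by zero to $\partial_0\sO$, is continuous on $\uO$.

The coefficients $b$ and $c$ are defined at every point of $\uO$. We put $a:=0$ on $\partial_0\sO$ and, for any $v\in C^2(\sO)\cap C^1(\uO)$,
\begin{equation}
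\label{eq:A_boundary}
Av:=-\langle b,Dv\rangle+cv\quad\hbox{on }\partial_0\sO.
\end{equation}

\subsection{Properties of the boundary and the coefficients}
\label{subsec:Properties}

Throughout the article, $\partial_0\sO$ is a boundary portion of class $C^1$. That is, near each of its points, $\sO$ is the region above the graph of a $C^1$ function in suitable Cartesian coordinates. We write $\vec n$ for the inward unit normal and $b^\perp:=\langle b,\vec n\rangle$, and we always assume that
\begin{equation}
\label{eq:Standing}
b^\perp\geq0\quad\hbox{on }\partial_0\sO
\qquad\hbox{and}\qquad
c\geq0\quad\hbox{on }\uO.
\end{equation}
Let $\lambda(x)$ be the least eigenvalue of $a(x)$. The following conditions are imposed only where they are cited:
\begin{gather}
\label{eq:b}
\hbox{$b^\perp>0$ on $\partial_0\sO$, and $b:\uO\to\RR^d$ is continuous at each point of $\partial_0\sO$;}
\\
\label{eq:c}
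\hbox{$c$ is locally bounded on $\uO$;}
\\
\label{eq:a}
\hbox{$\lambda>0$ on $\sO$, and $(\tr a+|b|+c)/\lambda$ is locally bounded on $\sO$.}
\end{gather}

These conditions correspond to the hypotheses of \cite[Theorem 4.10]{F13} as follows. The continuity in \eqref{eq:b} is what \cite{F13} calls continuity along $\partial_0\sO$, in the sense used in the proof of \cite[Corollary 4.4]{F13}. Condition \eqref{eq:a} follows from the local strict ellipticity and the local bounds on $b$ and $c$ assumed there, provided $a$ is locally bounded on $\sO$, as it is whenever $a$ is continuous. That proviso is not listed in \cite[Theorem 4.10]{F13}. It is implicit in the change of variables in the proof of \cite[Lemma 4.3]{F13}, and Example \ref{exmp:Annulus} shows that the theorem is false if $a$ has no upper bound at all.

\subsection{Summary of main results and outline of the article}

Section \ref{sec:Strong} proves the strong maximum principle, \cite[Theorem 4.10]{F13}, as Theorem \ref{thm:Strong}. The whole proof consists of two calculus lemmas and two test functions. The weak maximum principle on domains, \cite[Theorem 4.14]{F13}, follows as Corollary \ref{cor:Weak_domain}. We also record a Hopf lemma for $C^2$ functions (Lemma \ref{lem:Hopf}), although no other result here depends on it.

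Section \ref{sec:Weak} derives the estimates of \cite[Theorems 5.1 and 5.4]{F13}, which do not require interior ellipticity, from the first calculus lemma. Appendix \ref{sec:Examples} contains two examples concerning the hypotheses on $a$.

All four maximum principles are obtained for $\partial_0\sO$ of class $C^1$ instead of $C^{1,\alpha}$. This confirms an expectation stated in a footnote in \cite[Section 1.1]{F13} and repeated in \cite{F20}. We do not treat the results of \cite{F13} for functions in Sobolev spaces.

\subsection{Comparison with previous research}

The proof of the strong maximum principle in \cite{F13} rests on a Hopf lemma that is established in six steps. An interior ball is flattened by a diffeomorphism, the hypotheses are carried over to the new coordinates, two barriers are constructed, and a weak maximum principle is verified and applied on a half-ball. The deduction of the theorem then uses a boundary-straightening result, \cite[Lemma B.1]{F20}. It also needs a ball in $\sO$ touching a boundary maximum point, which a $C^{1,\alpha}$ boundary need not provide. None of these ingredients occurs in our treatment of $\partial_0\sO$.

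The other closely related proofs that we know also pass through a Hopf lemma. Epstein and Mazzeo \cite[Lemmas 4.2.4 and 4.2.5]{EM} obtain one for generalized Kimura operators by means of barriers and scaling. Feehan \cite{F20} combines the Hopf lemma of \cite{F13} with a further perturbation argument. Under additional conditions on the coefficients, this reaches subsolutions that are only $C^1$ up to $\partial_0\sO$, a result we do not reprove. Amano \cite{Amano} studies propagation of maxima for functions that are $C^2$ up to the boundary.

Our tools are classical. Lemma \ref{lem:Sign} is the observation behind \cite[Theorem I.3.1]{DH} and \cite[Theorem 5.1]{F13}. Lemma \ref{lem:Test} is a penalization argument of the kind familiar from viscosity solutions \cite{CIL}. The interior test function is Hopf's, and the test functions in Section \ref{sec:Weak} are also standard; compare \cite[Chapter 3]{GT}. Probing the set of maximum points with balls goes back to Hopf and Bony \cite{Bony}. See Hill \cite{Hill} and Redheffer \cite{Redheffer} for the role of the drift, and Bardi and Goffi \cite{BG} for a nonlinear version. Passing from the given maximum point to a nearby boundary point is reminiscent of Nadirashvili's work \cite{Nad} on non-smooth domains.

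Our contribution is Step \ref{step:Boundary} in the proof of Theorem \ref{thm:Strong}. There the probing ball is allowed to cross $\partial\sO$, and the order of two limits removes any need to compare the curvature of the boundary with the size of $a$.

\subsection{Notation and conventions}

A \emph{domain} is a connected open set, and $B(p,r)$ is the open ball with center $p$ and radius $r$. We write $s\vee t:=\max\{s,t\}$ and $s^+:=s\vee0$, and we set $\sup\varnothing:=-\infty$. For $u\in C(\uO)$, the upper semicontinuous envelope of $u$ on $\bar\sO$ is denoted by $u^*$. It agrees with $u$ on $\uO$.

\section{Strong maximum principle and applications}
\label{sec:Strong}

\subsection{Maximum points and test functions}

We begin with the second derivative test and its counterpart on $\partial_0\sO$.

\begin{lem}[Sign of the operator at a maximum point]
\label{lem:Sign}
If $v\in C^2(\sO)\cap C^1(\uO)$ attains its maximum over $\uO$ at $x$, then $Av(x)\geq c(x)v(x)$.
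\end{lem}

\begin{proof}
If $x\in\sO$, then $Dv(x)=0$ and $D^2v(x)\leq0$, and the claim follows from $a(x)\geq0$. If $x\in\partial_0\sO$, let $\xi:=b(x)+\delta\vec n(x)$ with $\delta>0$. Then $\langle\xi,\vec n(x)\rangle>0$, so $x+s\xi\in\sO$ for all small $s>0$, and hence $\langle\xi,Dv(x)\rangle\leq0$. Let $\delta\downarrow0$ and use \eqref{eq:A_boundary}.
\end{proof}

\begin{lem}[Test functions near the maximum set]
\label{lem:Test}
Let $w\in C^2(\sO)\cap C^1(\uO)$ obey $w\leq0$ and $Aw\leq0$ on $\uO$. Let $\varphi\in C^2(\RR^d)$, and suppose that
$$
K:=\{x\in\uO:\varphi(x)\geq0\}
$$
is compact and contains a zero of $w$. Then there are points $x^j\in K$, converging to a zero of $w$ in $K$, such that $A\varphi(x^j)\geq0$ for all $j$.
\end{lem}

\begin{proof}
For $j\geq1$, let $x^j$ maximize $jw+\varphi$ over $K$. The maximum is non-negative, because $K$ contains a zero of $w$. It is thus a maximum over all of $\uO$, since $jw+\varphi<0$ on $\uO\less K$. By Lemma \ref{lem:Sign} and $c\geq 0$,
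$$
0\leq A(jw+\varphi)(x^j)\leq A\varphi(x^j).
$$
Finally, $0\geq w(x^j)\geq-j^{-1}\max_K\varphi$, so a subsequence converges to a zero of $w$.
\end{proof}

\subsection{Strong maximum principle}

We apply Lemma \ref{lem:Test} once at the boundary and once in the interior.

\begin{thm}[Strong maximum principle]
\label{thm:Strong}
Let $\sO\subset\RR^d$ be a possibly unbounded domain, and assume \eqref{eq:b}, \eqref{eq:c}, and \eqref{eq:a}. Suppose that $u\in C^2_s(\uO)$ obeys $Au\leq0$ on $\sO$ and attains a global maximum, $M$, at a point of $\uO$. If $c=0$ on $\sO$, or if $M\geq0$, then $u$ is constant.
\end{thm}

\begin{proof}
The function $w:=u-M\leq0$ obeys $Aw=Au-cM\leq0$ on $\sO$. The boundary values of $c$ play no part in this inequality, so we may redefine $c(x):=\limsup_{\sO\ni x'\to x}c(x')$ for $x\in\partial_0\sO$, which preserves \eqref{eq:Standing} and \eqref{eq:c}. Pass to the limit along a sequence realizing this upper limit. Since $\tr(aD^2w)\to0$ and $b$ is continuous at $x$, we obtain $Aw\leq0$ on all of $\uO$.

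\begin{step}[$w$ has a zero in $\sO$]
\label{step:Boundary}
Suppose instead that every zero of $w$ lies in $\partial_0\sO$. Place the origin at one of them, write $n:=\vec n(0)$, and for small $t>0$ take
$$
\varphi(x):=\langle x,n\rangle-\frac{|x|^2}{t}.
$$
Where $\varphi\geq0$, we have $|x|\leq t$ and $\varphi\leq t$. Since $\uO$ is relatively open in $\bar\sO$, the set $K$ is compact for small $t$. It contains the origin, and $c\leq C$ on $K$ with $C$ independent of $t$. Lemma \ref{lem:Test} gives points $x^j\in K$, converging to a zero $y_t\in K$ of $w$, such that
$$
0\leq A\varphi(x^j)\leq\frac2t\tr a(x^j)-\Big\langle b(x^j),\,n-\frac{2x^j}{t}\Big\rangle+Ct.
$$
By our supposition $y_t\in\partial_0\sO$, so $a(x^j)\to0$ and $b(x^j)\to b(y_t)$. Letting $j\to\infty$ with $t$ fixed yields
\begin{equation}
\label{eq:Key}
\Big\langle b(y_t),\,n-\frac{2y_t}{t}\Big\rangle\leq Ct.
\end{equation}
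Now let $t\downarrow0$. The points $y_t$ tend to $0$ along the $C^1$ boundary, so $\langle y_t,n\rangle=o(|y_t|)$. Since $\varphi(y_t)\geq0$ means $|y_t|^2\leq t\langle y_t,n\rangle$, it follows that $y_t/t\to0$. Thus \eqref{eq:Key} gives $b^\perp(0)\leq0$, contrary to \eqref{eq:b}.
\end{step}

\begin{step}[$w$ vanishes identically]
\label{step:Interior}
Suppose not. By Step \ref{step:Boundary} and connectedness, some zero $z\in\sO$ of $w$ is a limit of points of $\sO$ where $w<0$. Choose such a point $p$ with $|p-z|<\dist(p,\RR^d\less\sO)$, and place the origin at $p$. Let $r>0$ be the distance from the origin to the zero set of $w$, and take
$$
\varphi(x):=e^{k(r^2-|x|^2)}-1,\qquad k>0.
$$
Then $K=\bar B(0,r)\subset\sO$ contains zeros of $w$, all of them on the sphere $|x|=r$. On $K$,
$$
e^{-k(r^2-|x|^2)}A\varphi\leq-4k^2\lambda|x|^2+2k\tr a+2kr|b|+c.
$$
By \eqref{eq:a}, for large $k$ the right-hand side is negative wherever $r/2\leq|x|\leq r$. This contradicts Lemma \ref{lem:Test}.
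\end{step}

Hence $u=M$ on $\uO$.
\end{proof}

\begin{rmk}[Hypotheses used at the degenerate boundary]
Step \ref{step:Boundary} uses neither \eqref{eq:a} nor any rate of vanishing for $a$. It also says nothing about the normal derivative of $u$ at the given maximum point. This is why a $C^1$ boundary suffices, although on such boundaries the Hopf lemma can fail even for the Laplacian \cite[Section 2.2]{AN}.
\end{rmk}

\begin{rmk}[Application to the elliptic Heston operator]
For the operator in \cite[Example 1.2]{F13} on the half-plane $\{x_2>0\}$, the matrix $a$ is $x_2$ times a constant positive definite matrix, $b$ is affine with $b^\perp=\kappa\theta>0$, and $c$ is a non-negative constant. Theorem \ref{thm:Strong} therefore applies, whatever the sign of the Fichera function $\kappa\theta-\sigma^2/2$.
\end{rmk}

\begin{cor}[Weak maximum principle on bounded domains]
\label{cor:Weak_domain}
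Let $\sO$ be a bounded domain, and assume \eqref{eq:b}, \eqref{eq:c}, and \eqref{eq:a}. Assume also that $\partial_0\sO\neq\partial\sO$ or that $c>0$ at some point of $\sO$. If $u\in C^2_s(\uO)$ is bounded above, $Au\leq0$ on $\sO$, and $u^*\leq0$ on $\partial\sO\less\partial_0\sO$, then $u\leq0$ on $\sO$.
\end{cor}

\begin{proof}
Otherwise $u^*$ attains a maximum $M>0$ on $\bar\sO$, necessarily at a point of $\uO$, and $u\equiv M$ by Theorem \ref{thm:Strong}. The boundary condition then forces $\partial_0\sO=\partial\sO$, while $cM=Au\leq0$ forces $c=0$ on $\sO$. This contradicts the hypothesis.
\end{proof}

In \cite[Theorem 4.14]{F13}, the point where $c>0$ may lie on $\partial_0\sO$. That is the same condition when the boundary values of $c$ are limits of interior values. Without such a link, $u\equiv1$ would be a counterexample.

\subsection{A Hopf boundary point lemma}

When an interior ball is available, the same penalization gives the sign of the normal derivative. Under \eqref{eq:b} and \eqref{eq:c}, the second alternative below applies to any sufficiently small interior ball touching $\partial_0\sO$. Our hypotheses on $a$ are stronger than those of \cite[Lemma 4.3]{F13}, which Appendix \ref{sec:Examples} shows to be insufficient.

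\begin{lem}[Hopf boundary point lemma]
\label{lem:Hopf}
Let $B\subset\sO$ be an open ball on which $a,b,c$ are bounded, and let $n$ be its inward unit normal at $x^0\in\partial B$. Assume that, as $B\ni x\to x^0$, either
\begin{enumerate}
\item $\liminf\langle a(x)n,n\rangle>0$, or
\item $a(x)\to0$ and $\liminf\langle b(x),n\rangle>0$.
\end{enumerate}
If $u\in C^2(B)\cap C(B\cup\{x^0\})$ obeys $Au\leq0$, $u<u(x^0)$, and $c\,u(x^0)\geq0$ on $B$, then
$$
\limsup_{s\downarrow0}\frac{u(x^0+sn)-u(x^0)}{s}<0.
$$
\end{lem}

\begin{proof}
Take $x^0=0$ and let $R$ be the radius of $B$. Put $w:=u-u(0)$, so that $Aw\leq0$ on $B$, and put $\psi:=\langle x,n\rangle-|x|^2/R$ and $\varphi:=e^{k\psi}-1$. The closed ball $K:=\{\psi\geq0\}$ lies in $B\cup\{0\}$, and
$$
A\varphi=-ke^{k\psi}\Big(k\langle aD\psi,D\psi\rangle-\frac2R\tr a+\langle b,D\psi\rangle\Big)+c\varphi.
$$
Since $D\psi(0)=n$ and $\varphi(0)=0$, under either alternative we can fix $k>0$ so that $A\varphi<0$ at all points of $B$ near $0$.

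Suppose that, for every $j\geq1$, the function $jw+\varphi$ has a positive maximum over $K$, attained at $x^j$. Then $x^j$ is interior to $K$, because $\varphi=0$ on $\partial K$. As in Lemma \ref{lem:Test}, we have $A\varphi(x^j)\geq0$ and $w(x^j)\to0$. The latter forces $x^j\to0$, a contradiction. Hence $w\leq-\varphi/j$ on $K$ for some $j$, and the upper limit in question is at most $-k/j$.
\end{proof}

\section{Weak maximum principle for smooth functions}
\label{sec:Weak}

In this section $\sO$ need not be connected, and we do not assume \eqref{eq:b}, \eqref{eq:c}, or \eqref{eq:a}. We state the conditions on $Au$ and $c$ over $\uO$, using \eqref{eq:A_boundary}. In \cite[Section 5]{F13}, the inequality for $Au$ is stated on $\sO$ and extended to $\partial_0\sO$ by continuity. The two formulations agree when $b$ and $c$ are continuous at the points of $\partial_0\sO$, as that extension presupposes.

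\subsection{Bounded open subsets}

\begin{thm}[Weak maximum principle on bounded open subsets]
\label{thm:Weak}
Let $\sO\subset\RR^d$ be bounded and open. Assume that $c>0$ on $\uO$, or that there is an $h\in\RR^d$ with
\begin{equation}
\label{eq:h}
\langle b,h\rangle>0\ \hbox{ on }\partial_0\sO,\qquad
\langle ah,h\rangle>0\ \hbox{ on }\sO,\qquad
\inf_\sO\frac{\langle b,h\rangle}{\langle ah,h\rangle}>-\infty.
\end{equation}
If $u\in C^2_s(\uO)$ is bounded above and $Au\leq0$ on $\uO$, then
$$
\sup_\sO u\leq0\vee\sup_{\partial\sO\less\partial_0\sO}u^*.
$$
If in addition $c=0$ on $\uO$, then $\sup_\sO u=\sup_{\partial\sO\less\partial_0\sO}u^*$.
\end{thm}

\begin{proof}
Let $m$ be the right-hand side of the assertion to be proved, and let $M:=\sup_\sO u$. Since $u^*\leq M$, it suffices in both cases to rule out $M>m$. Suppose that $M>m$.

If $c>0$ on $\uO$, then $M>0$ and $u^*$ attains the value $M$ at some $x\in\uO$. Lemma \ref{lem:Sign} gives $Au(x)\geq c(x)M>0$, a contradiction.

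If \eqref{eq:h} holds, let $\varphi:=e^{k\langle h,x\rangle}$, with $k>0$ so large that
$$
(A-c)\varphi=-k\big(k\langle ah,h\rangle+\langle b,h\rangle\big)\varphi<0\quad\hbox{on }\uO.
$$
Let $x$ maximize $u^*+\eps\varphi$ over $\bar\sO$. For small $\eps>0$, we have $u^*(x)\geq M-\eps\max_{\bar\sO}\varphi>m$. Thus $x\in\uO$ and $c(x)u(x)\geq0$, and Lemma \ref{lem:Sign} gives the contradiction
\[
0\leq(A-c)(u+\eps\varphi)(x)<Au(x)-c(x)u(x)\leq0.\qedhere
\]
\end{proof}

\subsection{Unbounded open subsets}

\begin{thm}[Weak maximum principle on unbounded open subsets]
\label{thm:Weak_unbounded}
Let $\sO\subset\RR^d$ be open. Assume that there are positive constants $c_0$ and $\Lambda$ such that
$$
c(x)\geq c_0\quad\hbox{and}\quad\tr a(x)+\langle b(x),x\rangle\leq\Lambda(1+|x|^2),\qquad\forall\,x\in\uO.
$$
If $u\in C^2_s(\uO)$ is bounded above and $u^*\leq0$ on $\partial\sO\less\partial_0\sO$, then
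$$
\sup_\sO u\leq0\vee\frac1{c_0}\sup_{\uO}Au.
$$
\end{thm}

\begin{proof}
The function $\varphi:=\log(1+|x|^2)\geq0$ obeys
$$
(A-c)\varphi=-\frac{2\tr a+2\langle b,x\rangle}{1+|x|^2}+\frac{4\langle ax,x\rangle}{(1+|x|^2)^2}\geq-2\Lambda\quad\hbox{on }\uO.
$$
Let $z\in\sO$ be any point with $u(z)>0$. Since $u$ is bounded above and $\varphi\to\infty$ at infinity, for small $\eps>0$ the function $u^*-\eps\varphi$ attains a positive maximum over $\bar\sO$ at some point $x$. The boundary condition gives $x\in\uO$, and Lemma \ref{lem:Sign} gives $(A-c)u(x)\geq-2\Lambda\eps$. Therefore
$$
c_0\big(u(z)-\eps\varphi(z)\big)\leq c(x)u(x)\leq\sup_{\uO}Au+2\Lambda\eps.
$$
Let $\eps\downarrow0$.
\end{proof}

\appendix

\section{The hypotheses on the leading coefficients}
\label{sec:Examples}

The first example shows that the upper bound on $a$ in \eqref{eq:a} cannot be dropped from Theorem \ref{thm:Strong} or Corollary \ref{cor:Weak_domain}.

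\begin{exmp}[Leading coefficients that are not locally bounded]
\label{exmp:Annulus}
In $\RR^2$, write $r=|x|$ and take
$$
\sO:=\{1<r<3\},\qquad b:=-x/r,\qquad c:=0,\qquad u:=1-\big((2-r)^+\big)^3.
$$
Let $a$ have eigenvalue $3-r$ in the radial direction and eigenvalue
$$
\mu(r):=\begin{cases}r+\dfrac{2r(3-r)}{2-r},&1<r<2,\\[2mm] 3-r,&2\leq r<3,\end{cases}
$$
in the angular direction. Then $\lambda=3-r$, the degenerate boundary is the circle $r=3$, and $b^\perp=1$ there. With primes denoting radial derivatives,
$$
\tr(aD^2u)=(3-r)u''+\mu u'/r=u'=-\langle b,Du\rangle.
$$
Hence $u\in C^2_s(\uO)$ and $Au=0$. All hypotheses listed in \cite[Theorems 4.10 and 4.14]{F13} hold. Yet $u$ vanishes on $r=1$ and equals its maximum, $1$, for $r\geq2$.

On the smaller annulus $\{1<r<2\}$, the same data satisfy the first alternative of \cite[Lemma 4.3]{F13} at each point of $r=2$, where the normal derivative of $u$ is zero.
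\end{exmp}

The second example shows that an inward drift alone does not give a Hopf lemma, even for smooth coefficients.

\begin{exmp}[Leading coefficients that do not vanish at the boundary]
On the unit disk, let $A:=-(x_1\partial_{x_2}-x_2\partial_{x_1})^2$, so that $a=|x|^2I-x\otimes x$, $b=-x$, and $c=0$. The inward normal component of $b$ equals $1$ on the unit circle. The radial function $u:=-(1-|x|^2)^2$ obeys $Au=0$ and is negative in the disk, but $u$ and $Du$ both vanish on the circle. Thus the condition $a(x)\to0$ cannot be dropped from the second alternative of Lemma \ref{lem:Hopf}.
\end{exmp}

\end{document}
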